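# Smoothing orbit spaces with a lower curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyatlov showed that positive sectional curvature survives two kinds of semifree quotients. We show that the orbit space of any isometric torus action can be smoothed, with arbitrarily small loss in its lower curvature bound, as soon as it is a topological manifold. We prove the same for a class of actions of $O(k)$, $U(k)$ and $Sp(k)$ whose case $k=1$ contains Dyatlov's theorem. The singular strata may be nested to any depth. The results hold for sectional, intermediate Ricci, Ricci and scalar curvature.

## 1. Results

### Previous work

Let $G=S^1$ or $S^3$ act isometrically on $M$, freely outside a compact fixed set of codimension $4$ or $8$ respectively. Suppose that all planes orthogonal to the orbits have positive curvature. Dyatlov [D] proved that $M/G$ has a positively curved metric equal to the quotient metric outside a given neighbourhood of the fixed set.

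Spindeler [Sp] allowed finite isotropy, for circle actions with isolated fixed points on closed, simply connected, nonnegatively curved 4-manifolds. He showed that these quotients are Gromov–Hausdorff limits of smooth positively curved metrics.

To my knowledge these are the best smoothing results for orbit spaces. The first treats one singular orbit type, with a round link. The second treats three-dimensional quotients. There is parallel work on polyhedral spaces, for example [LMPS].

### What is new

Fix weights $c_{ij}\ge0$ for $1\le i<j\le l$, with sum $1$, such that each index occurs in a positive weight. For an orthonormal $l$-frame put
$$\mathcal K(e_1,\dots,e_l)=\sum c_{ij}\sec(e_i,e_j).$$
The condition $\mathcal K\ge\kappa$ covers all the lower bounds named in the abstract. The reader may take $\mathcal K=\sec$.

**Theorem A.** *Let a compact Lie group $G$ act isometrically on a closed connected Riemannian manifold $M$. Suppose that all slice representations have abelian image, as when $G$ is a torus. Let $X=M/G$, and suppose that the quotient metric $g$ on the principal part $X_{\rm pr}$ has $\mathcal K\ge\kappa$. The following are equivalent.*

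1. *$X$ is a topological manifold, possibly with boundary.*
2. *For every $\delta>0$ and every neighbourhood $\Omega$ of $X\setminus X_{\rm pr}$, there are a smooth structure on $X$ extending that of $X_{\rm pr}$, and a smooth metric $g'$ with totally geodesic or empty boundary, such that*
$$\mathcal K_{g'}\ge\kappa-\delta,\qquad g'=g\ \text{ outside }\Omega,\qquad |d_{g'}-d_g|<\delta .$$

Thus, for tori, Dyatlov's hypotheses on isotropy and codimension are replaced by a necessary condition. For a circle this already allows arbitrary weights along codimension-four fixed components, in every dimension. It also allows finite isotropy groups that act as products of rotation groups of orthogonal planes.

Theorem A follows from a more general result. A **block** is one of the following representations $(H,V)$, with $H\neq1$.

* **Toric block.** Let $\mathbb K=\mathbb R$ or $\mathbb C$, and let $a_1,\dots,a_k$ be positive integers, all equal to $1$ if $\mathbb K=\mathbb R$. The group $H=\{z\in\mathbb K^k:|z_i|=1,\ \prod z_i^{a_i}=1\}$ acts on $V=\mathbb K^k$.
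* **Matrix block.** Let $\mathbb K=\mathbb R$, $\mathbb C$ or $\mathbb H$. The group $H=O(k-1)$, $U(k-1)$ or $Sp(k-1)$ acts by right multiplication on $V=\mathbb K^{k\times(k-1)}$.

A **block space** is a length space in which every point has a neighbourhood locally isometric to a *chart* $(\mathcal U,\tilde g)/H$, with the point corresponding to $0$. Here $H=\prod H_\alpha$ acts on $V=\bigoplus V_\alpha$ as a possibly empty product of blocks, $\mathcal U\subset\mathbb R^m\oplus V$ is an invariant open set, and $\tilde g$ is any smooth invariant metric. A point is *regular* if $V=0$ and *singular* otherwise.

**Theorem B.** *Let $(X,g)$ be a block space with compact singular set and with $\mathcal K\ge\kappa$ on its regular set. Let $\Gamma$ be a compact Lie group of isometries, $\Omega$ a neighbourhood of the singular set, and $\delta>0$. Then $X$ has a smooth structure extending that of the regular set, and a smooth $\Gamma$-invariant metric $g'$ with $\mathcal K_{g'}\ge\kappa-\delta$ and $g'=g$ outside $\Omega$. If $X$ is compact, we can also arrange $|d_{g'}-d_g|<\delta$.*

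By O'Neill's formula, positive curvature on horizontal planes therefore yields positive curvature on all these quotients. Dyatlov's theorem is the case of a single complex or quaternionic matrix block with $k=2$.

I do not claim new diffeomorphism types of positively curved manifolds, or an analogue of Theorem A for arbitrary nonabelian slices. For $\kappa=0$ the conclusion is almost nonnegative curvature, which is weaker than Spindeler's conclusion in his setting.

### Method

We realise the orbit space of each block as the boundary of a nonnegatively curved space with smooth interior. We then replace it by a level set of an explicit concave function. The formulas reproduce themselves along every singular stratum, so all strata can be smoothed at once.

The use of convex hypersurfaces is in the spirit of [AKP]. Interpolation to a connection metric follows [D], where the gluing idea is credited to Gao. Conformal changes near singular strata are used in [SW].

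## 2. Strata, and the reduction of Theorem A to Theorem B

Near the orbit of $p$, an orbit space $M/G$ is isometric to $(\mathcal U,\tilde g)/G_p$ for a slice $\mathcal U$ with some invariant metric. To see this, give $G\times\mathcal U$ a $(G\times G_p)$-invariant metric that submerses onto the tube $G\times_{G_p}\mathcal U$, and divide by $G$.

Up to trivial summands, a slice representation of a block is trivial or is again a block. For a toric block one keeps the indices with $v_i=0$. For a matrix block at a matrix of rank $k-j$ one replaces $k$ by $j$.

The tangent cone at the centre of a chart is $\mathbb R^m\times V/H$. Since $V^H=0$, the factor $V/H$ contains no line, so $m$ is intrinsic. Let $S_m$ be the set of points with this value of $m$. It is a Riemannian manifold, given in a chart by the totally geodesic fixed set $\mathcal U^H$. The set $X_m=S_0\cup\dots\cup S_m$ is closed. Singular strata have codimension at least two.

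**Lemma 1.** *If $\mathcal K\ge\kappa$ on the regular set, then $\mathcal K\ge\kappa$ on every $S_m$. (This is vacuous for $m<l$.)*

*Proof.* In a chart, let $\tau\mapsto\exp(\tau v)$ be a geodesic normal to $\mathcal U^H$, where $v$ has trivial isotropy. Parallel translate along it a frame $(e_i)$ tangent to $\mathcal U^H$.

Let $K$ be the Killing field of a unit element of the Lie algebra of $H$. Then $|K|$ is comparable to $\tau$. We have $\nabla_{e_i}K=0$ at $\tau=0$ and $|\nabla^2K|\le C|K|$. Hence $\nabla_{e_i}K=O(\tau^2)$, and the Killing equation gives $\langle K,e_i\rangle=O(\tau^3)$.

So $e_i$ is horizontal up to $O(\tau^2)$. The component along $K$ of the O'Neill tensor on the horizontal parts of $e_i,e_j$ is $O(\tau^2)/|K|=O(\tau)$. The quotient curvatures therefore converge to those of $S_m$. ∎

For tori, the following classification is due to Styrt [St] and Ayzenberg–Gorchakov [AG]. We include a short proof.

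**Lemma 2.** *Let $H\subset O(V)$ be compact abelian, with $V/H$ a topological manifold, possibly with boundary. Then $(H,V)$ is a product of toric blocks, a trivial representation, and copies of $(O(1),\mathbb R)$ and $(U(1),\mathbb C)$.*

*Proof.* Decompose $V=\bigoplus V_i$ into irreducibles $V_i=\mathbb R$ or $\mathbb C$. Let $T_i$ be the group of unit scalars of $V_i$, so that $H\subset T=\prod T_i$. Let $\Lambda_i$ be the image of $T_i$ in $\Lambda=T/H$. If $\Lambda_i=1$, then $(T_i,V_i)$ splits off, so assume that all $\Lambda_i\ne1$.

We claim that $\Lambda$ is the direct product of the *distinct* subgroups among the $\Lambda_i$. If not, choose a minimal set $J$ of indices of distinct subgroups such that
$$N=\ker\Big(\prod_{i\in J}\Lambda_i\to\Lambda\Big)\ne1 .$$
By minimality, $N$ embeds in each $\Lambda_i$, $i\in J$. Identify $V_i/(H\cap T_i)$ with $\mathbb R$ or $\mathbb C$, on which $\Lambda_i$ acts as the unit scalars. Then $N$ acts freely on the unit sphere $\Sigma$ of the sum of these spaces over $J$.

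Near a vector whose zero coordinates are exactly those in $J$, the quotient is homeomorphic to $\mathbb R^b\times\operatorname{Cone}(\Sigma/N)$. By local homology, the closed manifold $\Sigma/N$ is a homology sphere.

If $N$ is finite, this forces $\Sigma=S^1$, since otherwise $H_1(\Sigma/N)=N$. If $N$ is a circle, then $\Sigma/N=\mathbb{CP}^{|J|-1}$. In both cases $|J|=2$ and $N$ maps onto both factors. The two subgroups then coincide, a contradiction.

So $H$ is the product, over the distinct subgroups $\Lambda'$, of the kernels of $\prod_{\Lambda_i=\Lambda'}T_i\to\Lambda'$. After conjugating some coordinates, each factor is a toric block or is trivial. ∎

**Proof of Theorem A from Theorem B.** Only (1)⇒(2) needs proof. Apply Lemma 2 to the slices.

A factor $(U(1),\mathbb C)$ may be replaced by $(O(1),\mathbb R)$ without changing the quotient metric. To do so, restrict the inverse metric along $\operatorname{Im}v_i=0$ to the span of the differentials of the other real coordinates.

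Thus $X$ is locally $\mathcal U/(H'\times O(1)^j)$, with $H'$ a product of blocks. If $X$ has no boundary, it is a block space. Otherwise its double is obtained locally by replacing $O(1)^j$ with $\{\prod z_i=1\}$, which is trivial or a real toric block. So the double is a block space, and it has $\mathcal K\ge\kappa$ on its regular set by continuity.

Apply Theorem B to the double with $\Gamma=\mathbb Z_2$. The fixed set $\partial X$ of the involution becomes a smooth totally geodesic hypersurface. ∎

## 3. The geometry of one block

### 3.1 Thickening

We realise $Y=V/H$ as the boundary of a closed subset $\hat Y$ of a vector space. In both families there are quantities $s_i=r_i^2\ge0$. For a parameter $q\ge0$ put
$$t=\tfrac12\sum s_i,\qquad r=\sqrt{2t},\qquad F=\Big(q+\sum a_i^2/s_i\Big)^{-1/2}.$$

**Toric blocks.** The invariants $s_i=|v_i|^2$ and $w=\prod v_i^{a_i}$ identify $Y$ with the boundary of
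$$\hat Y=\{(s,w):s_i\ge0,\ |w|^2\le\textstyle\prod s_i^{a_i}\}.$$
Where all $r_i>0$, write $w=\big(\prod r_i^{a_i}\big)\xi'$, with $\xi=(\xi',\zeta)$ in the unit hemisphere $\{\zeta\ge0\}$ of $\mathbb K\oplus\mathbb R$. Define
$$\hat g_q=\sum dr_i^2+F^2|d\xi|^2,\qquad u_q=F\zeta .$$

**Matrix blocks.** The invariant $P=vv^*$ identifies $Y$ with the boundary of the cone $\hat Y$ of positive semidefinite Hermitian $k\times k$ matrices. Let the $s_i$ be the eigenvalues of $P$, and let $a_i=1$. The cone $\hat Y$ is the quotient of $\mathbb K^{k\times k}$ by right unitary multiplication. Give it the quotient metric, for every $q$. In an eigenbasis,
$$\hat g_q(\dot P)=\frac12\sum_{i,j}\frac{|\dot P_{ij}|^2}{s_i+s_j}.$$
Put $u_q=F$.

In both cases $\hat g_0|_Y$ is the quotient metric of $V/H$. For real toric blocks this is clear. For complex toric blocks, $|\nabla\arg w|^2=\sum a_i^2/s_i$ on $V$. For matrix blocks, the function $\operatorname{Re}\operatorname{tr}(\Sigma P)$, with $\Sigma$ Hermitian, has squared gradient $4\operatorname{Re}\operatorname{tr}(\Sigma^2P)$ on both matrix spaces.

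The metric $\hat g_q|_Y$ depends on $q$ only for complex toric blocks. There $q$ adds $q\,K\otimes K$ to the inverse metric, where $K$ generates the rotations of $w$.

Projection along the direction that increases all $s_i$ equally is a homeomorphism of $Y$ onto a Euclidean space.

### 3.2 Localisation

Fix $y\in Y$ and let $J=\{i:s_i(y)=0\}$. If $J\neq\emptyset$, mark the objects formed from the indices in $J$ with a superscript $J$. Near $y$ put $q'=q+\sum_{i\notin J}a_i^2/s_i$. Then $u_q=u^J_{q'}$. For toric blocks,
$$\hat g_q=\sum_{i\notin J}dr_i^2+\hat g^J_{q'} .\tag{1}$$

For matrix blocks, write $P=\gamma(P_1\oplus P_2)\gamma^{-1}$. Here $P_2$ carries the small eigenvalues, and $\gamma$ is a local section of the unitary group over the Grassmannian. With $\theta=\gamma^{-1}d\gamma$,
$$\hat g=\hat g(dP_1+[\theta_{11},P_1])+\sum_{i\notin J,\,j\in J}\frac{(s_i-s_j)^2}{s_i+s_j}|\theta_{ij}|^2+\hat g^J(dP_2+[\theta_{22},P_2]).\tag{2}$$
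The middle term is written in eigenbases. It is positive definite in $\theta_{12}$. It is smooth in $(P_1,P_2)$, because the linear map $\Sigma\mapsto P_1\Sigma+\Sigma P_2$ is invertible.

The point $y$ is singular exactly when $J$ contains a *minimal singular set*. By this we mean $\{i\}$ with $a_i\ge2$, or $\{i,j\}$ with $a_i=a_j=1$.

Near a regular point, $(\hat Y,\hat g_q)$ is a smooth Riemannian manifold with boundary, $u_q$ is a boundary defining function, and the ambient coordinates $(s,w)$ or $P$ are smooth functions. This is clear if $J=\emptyset$. For a matrix block with $J=\{1\}$, use (2) with the coordinate $r_1$. For a toric block with $J=\{1\}$ and $a_1=1$, use (1) with the coordinate $\nu=r_1\xi$, in which
$$\hat g^J_{q'}=|d\nu|^2-\frac{q'}{1+q'|\nu|^2}\,|\nu\wedge d\nu|^2 .$$
The *smooth part* of $\hat Y$ consists of its interior and these regular boundary points.

### 3.3 Isometries

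An *isomorphism* of toric blocks is a weight-preserving permutation of the $s_i$ together with an orthogonal map of $w$. An isomorphism of matrix blocks is a unitary conjugation, possibly followed by complex conjugation if $\mathbb K=\mathbb C$. Isomorphisms preserve $\hat g_q$ and $u_q$ for all $q$.

We call three kinds of blocks *Hopf blocks*:

* matrix blocks with $k=2$, where we put $z=(P_{11}-P_{22},2P_{12})$;
* toric blocks with $a=(1,1)$, where we put $z=(s_1-s_2,2w)$;
* the complex toric block with $a=(2)$, where we put $z=w$.

In each case $\hat Y=\{|z|\le r^2\}$ and $u_0^2=(r^4-|z|^2)/4r^2$. The metric $\hat g_0$ is the cone over a hemisphere of radius $\frac12$, and $z/r^2$ is the equatorial projection of the corresponding unit hemisphere. The isometries between such spaces $Y$ are the orthogonal maps of $z$. They extend to $\hat Y$ and preserve $\hat g_0$ and $u_0$.

**Lemma 3.** *Up to a permutation of factors, an isometry between two products $\prod Y_\alpha$ of block quotients is a product of isomorphisms of blocks and isometries of Hopf blocks. Every Killing field of $\prod Y_\alpha$ lifts to a skew-symmetric $H$-equivariant endomorphism of $V$.*

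*Proof.* The vertex is the only point whose tangent cone contains no line. Hence isometries preserve $\langle[v],[v']\rangle=\max_{h\in H}\langle v,hv'\rangle$.

The mean of $\langle v,hv'\rangle$ over $H$ is zero, so this maximum vanishes exactly when $v\perp Hv'$. Thus, as in [GL], the orthogonal complements of subsets of $V/H$ are exactly the images of invariant subspaces.

In a single block, the image of a proper nonzero invariant subspace is an orthant or a cone of positive semidefinite matrices. It is therefore a manifold with nonempty boundary. In a nontrivial metric splitting of $Y_\alpha$, each factor would be the orthogonal complement of the other. This is impossible, because $Y_\alpha$ has no boundary.

A finite-dimensional geodesic space splits uniquely, up to order, into a Euclidean factor and irreducible non-Euclidean factors, and isometries respect this splitting [FL]. So it remains to consider one block.

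The images of irreducible subspaces distinguish the following cases from each other and from the Hopf case, where they form a sphere of rays.

* *Toric, $k=1$, not Hopf.* There is one such image. The space $Y$ is a two-dimensional cone of angle $2\pi/a_1$, and the claim is clear.
* *Toric, $k\ge2$, not Hopf.* They are the $k$ coordinate rays, and $r_i=\langle\,\cdot\,,[e_i]\rangle$. So an isometry permutes the $r_i$. It preserves the fibres of $(r_i)$ and their lengths, hence the field and the weights. It also preserves the orthogonal leaves $\xi=\text{const}$. Thus it is an isomorphism.
* *Matrix, $k\ge3$.* They are the rays through the rank-one projections $ee^*$, and they form $\mathbb{KP}^{k-1}$ with its standard metric. Every isometry of this projective space comes from an isomorphism of blocks. Since $\langle P,ee^*\rangle^2=e^*Pe$, an isometry of $Y$ is determined by its action on these rays.

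The Killing fields lift to rotations of one coordinate or to left multiplications by skew-Hermitian matrices. For Hopf blocks, use that $\mathfrak{so}(2)$, $\mathfrak u(2)$, $\mathfrak{sp}(2)$ map onto $\mathfrak{so}(2)$, $\mathfrak{so}(3)$, $\mathfrak{so}(5)$. ∎

### 3.4 Pushing the boundary inwards

Fix a smooth $\beta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $\rho>0$ define on $Y$
$$\chi=1-\prod_J\Big(1-\beta\big(\textstyle\sum_{i\in J}s_i/\rho\big)\Big),$$
where $J$ runs over the minimal singular sets. Then $\chi=1$ near the singular set, and $\chi$ is supported within distance $O(\sqrt\rho)$ of it.

Consider the smooth flow $\dot s_i=\beta(s_i/4\rho)$ that fixes $w$, or fixes the eigenvectors of $P$. For times in $[0,\rho]$ it gives a collar in $\hat Y$ over the set $\{y\in Y:\min s_i<3\rho\}$, which contains $\operatorname{supp}\chi$. Let $\pi$ be the collar projection.

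Along each flow line, $u_q$ increases from $0$, with positive derivative at positive times. At time $\rho$ all $s_i\ge\rho$, and in the toric case $\zeta^2\ge\frac14$. So for bounded $q$ the function $u_q$ reaches a value at least $c(\rho)>0$.

For $0<\varepsilon<c(\rho)$, let $\Psi_q(y)$ be the point on the flow line of $y$ at which
$$u_q=\varepsilon\chi(y).$$
Put $\Psi_q(y)=y$ where $\chi(y)=0$.

The map $\Psi_q$ is a homeomorphism onto a smooth hypersurface in the smooth part of $\hat Y$. Near singular points of $Y$, its image is an open part of the regular level set $\{u_q=\varepsilon\}$. At regular points the flow is transverse to $Y$ in the ambient vector space. So over regular points $(\pi,u_q)$ are smooth coordinates on the collar, and $\Psi_q$ is a smooth embedding.

The construction has two exact compatibility properties.

* **(P1)** $\Psi_q$ commutes with isomorphisms of blocks, and $\Psi_0$ commutes with isometries of Hopf blocks. For the second claim, note that $\chi=\beta(r^2/\rho)$ and that the flow segments used are the lines $z=\text{const}$.
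* **(P2)** Near a point as in §3.2, and for small $\rho$, the map $\Psi_q$ acts as $\Psi^J_{q'}$ on the $J$-variables and fixes the others. Indeed $s_i>8\rho$ for $i\notin J$, so these variables do not move and do not enter $\chi$. Near a regular point, $\Psi_q$ is the identity for small $\rho$.

## 4. Model charts

Now let $Y=\prod Y_\alpha$, $\hat Y=\prod\hat Y_\alpha$, $t=\sum t_\alpha$ and $r=\sqrt{2t}$.

We write metrics on $X$ as $e^{2\phi}\bar g$. Call the pair $(\bar g,\phi)$ *liftable* if each point has a chart in which $\bar g$ is the quotient of a smooth invariant metric and $\phi$ lifts to a smooth function.

**Fermi charts.** Take a chart for $\bar g$ centred on $S=S_m$, and let $B=\mathcal U^H$. The normal exponential map and an equivariant orthonormal trivialisation give coordinates $(x,v)\in B\times V$. Since $B$ is totally geodesic, the lifted metric is
$$h(x)+|dv+\tilde Av|^2+O(|v|^2),\tag{3}$$
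where $\tilde A$ is the normal connection form. Dividing by $H$ gives a *Fermi chart* $(x,y)\in B\times Y$ and a one-form $A$ on $B$ with values in the Killing fields of $Y$.

The curves $\tau\mapsto(x,\tau y)$ are the shortest paths from $S$. So $x$ and $t$ are intrinsic, and two Fermi charts differ by a family $\Phi(x)$ of isometries of the normal cones. The family is smooth, because the transition map is a Riemannian isometry on the regular set.

The form $A$ transforms as a connection. Indeed, its horizontal distribution is the limit, under dilations of $Y$, of the orthogonal complement of the fibres.

**Models.** A *model* on $B\times Y$, near $B\times\{0\}$, consists of the following smooth data:

* functions $q_\alpha\ge0$ on $B$;
* one-forms $A_\alpha$ on $B$ with values in the Killing fields of $Y_\alpha$, which must generate isomorphisms of the block unless $q_\alpha\equiv0$;
* metrics $h(x,P)$ on $B$, depending on the variables $P=(P_\alpha)$ of the thickened matrix blocks;
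* a function $\phi(x,t)$ with $\partial_t\phi\le0$.

On $B\times\hat Y$ put
$$\hat{\mathbf g}=h(x,P)+\sum_\alpha\hat g_{q_\alpha(x)}(dy_\alpha+A_\alpha y_\alpha).\tag{4}$$
A *model chart* for $(\bar g,\phi)$ identifies an open subset of $X$ with a neighbourhood of $B\times\{0\}$ in $B\times Y$, so that $\bar g$ is the restriction of (4) and $\phi$ is the given function.

Such a metric lifts smoothly to $B\times V$. Start with $h(x,vv^*)+|dv+\tilde Av|^2$, and add $q_\alpha\tilde K_\alpha\otimes\tilde K_\alpha$ to its inverse for each complex toric block. The gradient of $|v|$ is then the unit radial field. Hence a model chart is a Fermi chart with connection $A$.

Define $\Psi(x,y)=\big(x,(\Psi_{q_\alpha(x)}y_\alpha)_\alpha\big)$. Its image $Z$ is a smooth manifold. The **standard smoothing** of the model is the smooth structure pulled back from $Z$, together with the metric
$$g_{\rho,\varepsilon}=\Psi^*(e^{2\phi}\hat{\mathbf g}).$$

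**Equivalence.** Two model charts centred at the same point are *equivalent* if, near that point:

* their functions $q_\alpha$ agree;
* the factor $\Phi_\alpha(x)$ given by Lemma 3 is an isomorphism of blocks wherever $q_\alpha(x)>0$;
* the extension of $\Phi$ to $B\times\hat Y$ matches the two families $h$.

The extension then matches the metrics (4). By (P1), equivalent charts have the same standard smoothing.

**Induced charts.** A model chart induces a model chart centred at any of its points, as follows.

* Factors that are regular at the point are absorbed into the base.
* For the other factors use (1) or (2), with $\theta=\gamma^{-1}d\gamma+\gamma^{-1}A_\alpha\gamma$ in (2). Absorb all terms but the last into $h$.

The new and old functions $t$ differ by a smooth function on the new base, so $\phi$ keeps the required form.

A different section $\gamma$ gives an equivalent chart, and inducing twice is equivalent to inducing once. Equivalent charts induce equivalent charts. This is because isomorphisms respect (1) and (2), and a Hopf factor is regular away from its vertex. By (P2), a chart and an induced chart have the same standard smoothing near the new centre, for small $\rho$.

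A **normal atlas** on an open set $U\subset X$ is a cover by model charts, any two of which induce equivalent charts at each common point. On compact subsets of $U$ their standard smoothings agree for small $\rho$ and $\varepsilon<\varepsilon_0(\rho)$. Below, "for small $\rho,\varepsilon$" always refers to this order of choices.

## 5. Curvature estimates

Let $(B,g_S)$ be a small coordinate ball with curvature tensor $R_S$. Consider a Riemannian manifold with metric $g$, a smooth map $x$ to $B$, and a smooth function $t=r^2/2\ge0$.

Call $g$ **$(C,\rho)$-controlled** if there is a quadratic form $\Pi\ge0$ such that, where $r\le1/C$ and for all orthonormal $e,e'$,
$$|g-x^*g_S-\Pi|\le Cr,\tag{C1}$$
$$\sec(e,e')\ge(x^*R_S)(e,e',e',e)-C\big(\Pi(e)+\Pi(e')+r+\rho\big),\tag{C2}$$
$$\nabla^2t\ge C^{-1}\Pi-C(r+\rho)g,\qquad|\nabla t|\le Cr,\qquad|\nabla x^j|+|\nabla^2x^j|\le C.\tag{C3}$$

We use two standard formulas. Adding a small symmetric tensor $\Theta$ to a metric changes $R(e,e',e',e)$ by
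$$\tfrac12\big(\nabla^2_{e,e'}\Theta(e,e')+\nabla^2_{e',e}\Theta(e,e')-\nabla^2_{e,e}\Theta(e',e')-\nabla^2_{e',e'}\Theta(e,e)\big)+O\big(|\Theta||R|+|\nabla\Theta|^2\big).\tag{5}$$
For $g'=e^{2\psi}g$ and $g$-orthonormal $e,e'$,
$$e^{2\psi}\sec_{g'}=\sec_g-\nabla^2\psi(e,e)-\nabla^2\psi(e',e')+d\psi(e)^2+d\psi(e')^2-|d\psi|^2.\tag{6}$$

**Proposition 4.** *Fix a model, shrink $B$ slightly, and put $g_S=e^{2\phi(x,0)}h(x,0)$. There is a constant $C$, independent of $\rho\le1$, such that $g_{\rho,\varepsilon}$ is $(C,\rho)$-controlled for $\varepsilon<\varepsilon_0(\rho)$, with respect to $x$ and $t\circ\Psi$.*

*Proof.* We work on $Z$, with $r$ small. Constants are independent of $\rho$ and $\varepsilon$ unless marked otherwise.

**Step 1: the ambient space.** Assume first that $A=0$, $\phi=0$ and $h=h(x)$. Put $\Pi=\hat{\mathbf g}-h$. Write $F_\alpha,u_\alpha$ for the functions of §3.1 with $q=q_\alpha(x)$. We claim that the following hold on the smooth part of $B\times\hat Y$.

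(a) We have $\sec(e,e')\ge R_h(e,e',e',e)-Cr$ and $|\nabla t|=r$. Moreover $\nabla^2t=\Pi+O(r)$ and $\nabla^2x^j=\nabla_h^2x^j+O(r)$.

(b) We have $\nabla u_\alpha=n_\alpha+b_\alpha$, where $n_\alpha$ is tangent to $\hat Y_\alpha$ with $c\le|n_\alpha|\le1$, and $b_\alpha=O(F_\alpha^3)$ is tangent to $B$. Also $0\le\langle\nabla u_\alpha,\nabla t\rangle\le F_\alpha$.

(c) We have $\nabla^2u_\alpha=-Q_\alpha+O(F_\alpha^2)$, where $Q_\alpha\ge0$ and $F_\alpha Q_\alpha\le C\Pi$.

(d) Each Killing field $K$ allowed in the model has $|K|\le Cr$ and $|dK^\flat(e,e')|\le C(\Pi(e)+\Pi(e')+r)$ for unit $e,e'$.

(e) Each real linear function $\ell$ of a matrix variable $P_\alpha$ has $|\nabla\ell|\le Cr$, $\ -C\Pi\le\nabla^2\ell\le C\Pi$ and $|\langle\nabla\ell,\nabla u_\alpha\rangle|\le CF_\alpha$.

By continuity it suffices to check these where all $r_i>0$. With $\vartheta_i=a_iF/r_i$ we have
$$\sum\vartheta_i^2=1-qF^2,\qquad\frac{\partial F}{\partial r_i}=\frac{\vartheta_i^3}{a_i},\qquad\frac{\partial F}{\partial q}=-\frac{F^3}{2}.$$
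Write $\partial_r$ for differentiation in the variables $(r_i)$. It follows that
$$F\le r,\qquad c\le|\partial_rF|\le1,\qquad|\partial_r^2F|\le C/F,\qquad\sum r_i\frac{\partial F}{\partial r_i}=F(1-qF^2).$$
Also $\partial_xF$ and $\partial_x^2F$ are $O(F^3)$, and $\partial_x\partial_rF=O(F^2)$. Finally $\partial_r^2F\le0$, since the power mean $(\sum z_i^{-2})^{-1/2}$ is concave on the positive orthant.

The ambient space is the Riemannian product of the matrix factors with a multiply warped product. The base of the warped product has metric $h+\sum dr_i^2$, and its fibres are the hemispheres of the toric factors.

*Toric factors.* The curvature operator of the warped product is block diagonal. Besides the curvature of the base, its blocks are
$$-\frac{\nabla^2F_\alpha}{F_\alpha},\qquad\frac{1-|\nabla F_\alpha|^2}{F_\alpha^2},\qquad-\frac{\langle\nabla F_\alpha,\nabla F_{\alpha'}\rangle}{F_\alpha F_{\alpha'}}\quad(\alpha\ne\alpha').$$
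Each is at least $-Cr$. A function $\varphi$ on the base has Hessian $\langle\nabla\varphi,\nabla F_\alpha\rangle/F_\alpha$ on unit vectors of the $\alpha$-th hemisphere. This gives (a) for these factors.

For $u=F\zeta$ we have $|n|^2=\zeta^2|\partial_rF|^2+1-\zeta^2$, which gives (b). The Hessian of $u$ has no mixed base–fibre terms. It equals $\zeta\nabla^2F$ on the base, $-\zeta(1-|\nabla F|^2)/F$ on its own hemisphere, and $O(F^3)$ on the other hemispheres. This gives (c), where $-Q_\alpha$ is the Hessian on $\hat Y_\alpha$ for fixed $q$.

For a rotation of $w$ we have $K^\flat=F^2\varkappa$, with $\varkappa$ a fixed one-form on the hemisphere. Then $dK^\flat=2F\,dF\wedge\varkappa+F^2d\varkappa$ gives (d). A Hopf factor with $q\equiv0$ splits off as a cone over a round hemisphere, and there (d) follows by scaling.

*Matrix factors.* Work upstairs, on invertible $v\in\mathbb K^{k\times k}$. O'Neill's formula gives nonnegative curvature, and $t=|v|^2/2$. This completes (a).

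Here $u=(q+|v^{-1}|^2)^{-1/2}$. The horizontal lines are $(1+\tau\Sigma)v$ with $\Sigma$ Hermitian. If $\Sigma$ has orthonormal eigenvectors $e_i$ and eigenvalues $\lambda_i$, then along such a line
$$u^{-2}=q+\sum|v^{-1}e_i|^2(1+\tau\lambda_i)^{-2}.$$
So $u$ is concave on the quotient, again by concavity of the power mean. Since $|v^{-1}|\le1/u$, differentiation gives $|\nabla^2u|\le C/u$. Together with $\partial_qu=-u^3/2$, this proves (c).

At $v=\operatorname{diag}(r_i)$ we have $n=\operatorname{diag}(\vartheta_i^3)$ and $dP(n)=\operatorname{diag}(2F\vartheta_i^2)$. This gives (b). It also gives (e), since $\ell$ is a quadratic form in $v$.

For (d), the vertical part of a lifted Killing field $\Xi v$ at this point is $v\Xi'$, where
$$\Xi'_{ij}=\frac{2r_ir_j}{r_i^2+r_j^2}\,\Xi_{ij}.$$
Freeze $\Xi'$. The linear field $\Xi v-v\Xi'$ has bounded derivative, projects to $K$, and is horizontal at the point. Hence $|\nabla K|\le C$ on this factor, which proves (d).

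**Step 2: restriction to $Z$.** The submanifold $Z$ is cut out by the functions $f_\alpha=u_\alpha-\varepsilon\,\chi_\alpha\circ\pi$.

At points of $Z$ where $\chi_\alpha\circ\pi$ is not locally constant, $y_\alpha$ lies in a compact subset of the smooth part of $\hat Y_\alpha$ that depends only on $\rho$. There $Q_\alpha$ and the derivatives of $\chi_\alpha\circ\pi$ are bounded by $C(\rho)$. So the cutoff terms in the formulas below contribute at most $C(\rho)\varepsilon$. Choose $\varepsilon$ so that this is at most $\rho$.

The Gram matrix of the gradients $\nabla f_\alpha$ is a uniformly positive diagonal matrix plus $(\langle b_\alpha,b_{\alpha'}\rangle)$. Its inverse therefore satisfies
$$0<G^{\alpha\alpha}\le C,\qquad G^{\alpha\alpha'}=O(F_\alpha^3F_{\alpha'}^3)\quad(\alpha\ne\alpha').$$
The Gauss equation and the formula for restricted Hessians read
$$\sec_Z=\sec+\sum G^{\alpha\alpha'}\big(\nabla^2f_\alpha(e,e)\nabla^2f_{\alpha'}(e',e')-\nabla^2f_\alpha(e,e')\nabla^2f_{\alpha'}(e,e')\big),$$
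$$\nabla_Z^2\varphi=\nabla^2\varphi-\sum G^{\alpha\alpha'}\langle\nabla\varphi,\nabla f_\alpha\rangle\nabla^2f_{\alpha'} .$$

By (c), the terms with $\alpha\ne\alpha'$ are $O(r+\rho)$. In the Gauss equation, a term with $\alpha=\alpha'$ is $G^{\alpha\alpha}\det(Q_\alpha|_{\operatorname{span}(e,e')})\ge0$, up to $O(r+\rho)$.

Apply the Hessian formula to $t$, $x^j$ and $\ell$, using (b), (c) and (e). We obtain
$$\sec_Z\ge R_h-C(r+\rho),\qquad\nabla_Z^2t\ge\Pi-C(r+\rho),\qquad\nabla_Z^2x^j=\nabla_h^2x^j+O(r+\rho),\tag{7}$$
$$|\nabla^2_Z\ell(e,e')|\le C\big(\Pi(e)+\Pi(e')+r+\rho\big).\tag{8}$$
The fields in (d) are tangent to $Z$ by (P1). So they are Killing fields of $Z$, and $\nabla_ZK^\flat=\frac12dK^\flat|_Z$ also satisfies the bound (8).

**Step 3: general $A$ and $h$.** Fix a point $(x_0,y_0)\in Z$, with matrix variables $P_0$. After a gauge transformation with uniformly bounded derivatives, we may assume $A(x_0)=0$. Write $A=\sum A^aK_a$.

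The metric (4) differs from the metric of Step 1 with base metric $h(x,P_0)$ by
$$\Theta=h(x,P)-h(x,P_0)+2\sum A^a\cdot K_a^\flat+\sum\langle K_a,K_b\rangle A^aA^b .$$
At the chosen point $\Theta=0$ and $\nabla_Z\Theta=O(r)$. Up to $O(r)$, the tensor $\nabla_Z^2\Theta$ there consists of terms $\partial_Ph\cdot\nabla_Z^2\ell$ and $\nabla A^a\cdot\nabla_ZK_a^\flat$. The terms containing $\nabla^3x^j$ or $\nabla^2K_a$ vanish, because their coefficients vanish at the point.

By (5) and (8), the sectional curvature changes by $O(\Pi(e)+\Pi(e')+r+\rho)$. The Hessians of $t$ and $x^j$ change by $O(r)$. This proves the proposition when $\phi=0$, and the Hessian estimates in (7) remain valid.

**Step 4: the conformal factor.** Put $\phi_0=\phi(x,0)$. Since $\partial_t\phi\le0$, (7) gives
$$d\phi=d\phi_0+O(r),\qquad\nabla^2\phi\le\nabla_h^2\phi_0+C(r+\rho),\qquad|d\phi|^2\le|d\phi_0|_h^2+Cr.$$
The $h$-Gram matrix of $dx(e),dx(e')$ differs from the identity by $O(\Pi(e)+\Pi(e')+r)$. Compare (6) on $Z$ with the same formula for $g_S=e^{2\phi_0}h$ on $B$. This gives (C2), with $e^{2\phi}\Pi$ in place of $\Pi$.

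Condition (C1) is clear. Condition (C3) persists, because a conformal change alters $\nabla^2\varphi$ by $O(|d\varphi|)$. ∎

The negative term $-C\Pi$ in (C2) can be removed by a conformal change that is small in $C^1$.

**Lemma 5.** *Suppose $\mathcal K_{g_S}\ge\kappa$. Fix $C$, $\delta>0$ and a smooth function $\eta:B\to[0,1]$ with bounded derivatives. Define $\mu$ on $[0,\infty)$ by*
$$\mu'(t)=-L\,\beta\big(2+\sigma\log(t/t_1)\big),\qquad\mu=0\ \text{ for }t\ge t_1,$$
*and put $t_0=t_1e^{-1/\sigma}$. Choose $L$ large, and then $\sigma$, $t_1$ and $\rho$ small. Then for every $(C,\rho)$-controlled metric $g$, the metric $g'=e^{2\eta(x)\mu(t)}g$ has $\mathcal K\ge\kappa-\delta$ at each point where*

*(i) $\mathcal K_g\ge\kappa$, or*

*(ii) $\eta(x)=1$ and $t\le t_0$.*

*Proof.* We have $-L\le\mu'\le0$, with $\mu'=-L$ on $[0,t_0]$. Also $|t\mu''|\le C'L\sigma$ and $0\le\mu\le Lt_1$.

Put $\psi=\eta\mu$ and $o=L(\sigma+\sqrt{t_1}+\rho)$. By (C3),
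$$|\psi|+|d\psi|\le C'o,\qquad\nabla^2\psi\le C^{-1}\eta\mu'\,\Pi+C'o\,g.$$
For an orthonormal frame put $N=\sum\Pi(e_i)$. Formula (6) gives
$$e^{2\psi}\mathcal K_{g'}\ge\mathcal K_g+c\,\eta|\mu'|N-C'o.$$
This proves case (i).

By (C1), the Gram matrix of the vectors $dx(e_i)$ is within $O(N+r)$ of the identity. If $N+r$ is small, apply Gram–Schmidt and the bound on $g_S$. Otherwise use that $R_S$ is bounded. In both cases (C2) yields
$$\mathcal K_g\ge\kappa-C'(N+r+\rho).$$
Case (ii) follows once $cL\ge C'$. ∎

## 6. Proof of Theorem B

Let $n=\dim X$ and $\kappa_m=\kappa-(m+1)\delta/n$. By induction on $m\le n-1$ we construct a liftable pair $(\bar g,\phi)$ with the following properties.

1. The metric $e^{2\phi}\bar g$ equals $g$ outside a compact subset of $\Omega$. It is arbitrarily close to $g$ in the bi-Lipschitz sense, and it has $\mathcal K\ge\kappa_m$ on the regular set.
2. There is a normal atlas on an open set $U\supset X_m$. Near each point of $U$, its standard smoothing has $\mathcal K\ge\kappa_m$ for small $\rho,\varepsilon$.

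For $m=-1$ take $(g,0)$ and $U=\emptyset$. Now assume the statement for $m-1$, and put $S=S_m$. The set $S\setminus U=X_m\setminus U$ is compact.

### Extending the model along $S$

Choose $\eta_1\in C_c^\infty(S,[0,1])$ equal to $1$ near $S\setminus U$, and let $D=\operatorname{supp}\eta_1$. Choose $\eta\in C_c^\infty(S,[0,1])$ equal to $1$ on $D$. Let $B_0\subset S$ be a relatively compact open neighbourhood of $\operatorname{supp}\eta$.

Cover $\overline{B_0}$ by finitely many charts centred on $S$, and give them new model data as follows.

* At points of $S\cap U$, use model charts induced by the given atlas. Keep $A$, and replace $q_\alpha$, $h$ and $\phi$ by
$$(1-\eta_1)q_\alpha,\qquad(1-\eta_1)h+\eta_1h(x,0),\qquad(1-\eta_1)\phi+\eta_1\phi(x,0).$$
* Inside $\{\eta_1=1\}$, use Fermi charts in which $(\bar g,\phi)$ lifts smoothly. Take their connection $A$, together with $q_\alpha=0$, $h=\bar g|_S$ and the function $\phi|_S$.

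Two charts of the first kind remain equivalent. Any other overlap lies where all $q_\alpha=0$ and $h$ is independent of $P$. There the charts define the same metric, since $A$ is a connection, and they are equivalent by Lemma 3.

So on a thin tube $\mathcal T$ over $B_0$ we obtain a pair $(\bar g_*,\phi_*)$ with a normal atlas. Over $B_0\setminus D$, the pair and the atlas agree with the old ones.

In each of these charts, the lifts of $(\bar g_*,\phi_*)$ and $(\bar g,\phi)$ differ by smooth terms of order $|v|^2$. For the metrics this follows from (3), or from the explicit lift in §4. For the functions it holds because an invariant function has no linear term in $v$.

### Interpolating

Put $\omega=\beta(t/\lambda)$ on $\mathcal T$, and define
$$\bar g_\lambda^{-1}=(1-\omega)\bar g^{-1}+\omega\bar g_*^{-1},\qquad\phi_\lambda=(1-\omega)\phi+\omega\phi_* .$$
This changes the pair only on the compact set $\{x\in D,\ t\le2\lambda\}$. The new pair is liftable, because passing to the quotient is linear in the inverse metric.

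We claim that, on the regular set, $e^{2\phi_\lambda}\bar g_\lambda$ is $(C,0)$-controlled with $C$ independent of $\lambda$. Here $g_S=e^{2\phi}\bar g|_S$.

Work upstairs, with $\Pi=e^{2\phi}|dv|^2$. The lift of the old metric $e^{2\phi}\bar g$ satisfies (C1)–(C3). For (C2), this follows from the Gauss and Codazzi equations of the totally geodesic submanifold $\{v=0\}$.

Since $|\partial_v^j\omega|\le Cr^{-j}$, the new lift differs from the old one by a tensor $\Theta$ with
$$|\Theta|\le Cr^2,\qquad|\partial\Theta|+|\partial_x\partial\Theta|\le Cr,\qquad|\partial_v^2\Theta|\le C.$$
By (5), conditions (C1)–(C3) persist. They pass to the quotient, because sectional curvature does not decrease and Hessians of invariant functions restrict to horizontal vectors. This proves the claim.

### Restoring the curvature bound

By Lemma 1, $\mathcal K_{g_S}\ge\kappa_{m-1}$. By Proposition 4, the standard smoothings of $(\bar g_*,\phi_*)$ are also uniformly controlled.

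Choose one function $\mu$ from Lemma 5, with loss $\delta/n$, that works for both families in all the finitely many charts. Take $t_1$ so small that $\eta\mu(t)$ has compact support in $\mathcal T\cap\Omega$. Then take $2\lambda<t_0$. The new pair is
$$\big(\bar g_\lambda,\ \phi_\lambda+\eta(x)\mu(t)\big).$$

It has property 1. The curvature bound follows from Lemma 5(ii) on $\{x\in D,\ t\le2\lambda\}$, and from Lemma 5(i) elsewhere. The bi-Lipschitz distortion tends to $1$ as $t_1\to0$.

For property 2, put
$$U'=\big(\mathcal T\cap\{t<\lambda\}\big)\ \cup\ \big(U\setminus\{x\in D,\ t\le t_1\}\big).$$
This open set contains $X_m$. Use the new atlas on the first part and the old atlas on the second. They agree on the overlap, which lies over $B_0\setminus D$. Adding $\eta(x)\mu(t)$ to $\phi$ preserves the model form, because $\mu'\le0$.

For the standard smoothings, the bound $\mathcal K\ge\kappa_m$ follows in three regions.

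* Over $D$, where $t<\lambda$, use Lemma 5(ii) and $t\circ\Psi\le t+O(\rho)$.
* Over $B_0\setminus D$, use the induction hypothesis and Lemma 5(i).
* On the rest of $U'$, nothing has changed.

This completes the induction.

### The smooth metric

For $m=n-1$, the atlas covers the compact singular set. For small $\rho,\varepsilon$, its standard smoothings differ from $e^{2\phi}\bar g$ only within distance $O(\sqrt\rho)$ of that set. They patch to a smooth structure on $X$ and a metric $g'=g_{\rho,\varepsilon}$ with $\mathcal K\ge\kappa-\delta$, equal to $g$ outside $\Omega$.

Choose $\eta_1$, $\eta$ and $B_0$ to be $\Gamma$-invariant at each step. The pair is then invariant, and the atlas is invariant up to equivalence. Take finitely many elements that generate a dense subgroup of $\Gamma$. For small $\rho,\varepsilon$ they preserve $g'$, and by continuity so does all of $\Gamma$.

### Distances

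Let $X$ be compact, and let $d$ be the distance function of the final singular metric $e^{2\phi}\bar g$. By property 1, it suffices to find small $\rho_j,\varepsilon_j$ whose distance functions $d_j$ converge uniformly to $d$.

Apply Proposition 4 to one fibre of a model chart, taking $B$ to be a point. It gives $\nabla^2t\ge c\,g$ on a small sublevel set $\{t\le\tau\}$ of the smoothed fibre. This set has convex boundary. So two points in one of its components are joined by a geodesic inside it, and convexity of $t$ bounds the length of that geodesic by $\sqrt{8\tau/c}$.

For small $\rho$, the $\Psi$-image of the connected set $\{t\le\tau/2\}\subset Y$ lies in one such component. Hence every point near the centre of the chart can be joined by a uniformly short path to a fixed nearby regular point: move first in its fibre, and then in the base.

Regular points are joined by almost shortest paths in the regular set. On compact subsets of the regular set the metric is unchanged for small $\rho$. By compactness, we can therefore choose $\rho_j\to0$ and $\varepsilon_j$ with $d_j\le d+1/j$.

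A subsequence of $d_j$ converges uniformly to a pseudometric $d_\infty\le d$. By (C2), the smoothings have a uniform lower sectional curvature bound. So $X_\infty=X/d_\infty$ is an Alexandrov space.

The natural map $X\to X_\infty$ is onto and 1-Lipschitz. On the regular set it is injective and locally isometric. Hence $X_\infty$ has the same dimension and volume as $X$.

Li's rigidity theorem [Li, Theorem A and its corollary] says that a 1-Lipschitz surjection between compact Alexandrov spaces of equal dimension and volume is an isometry if its domain has no boundary. The space $X$ has no boundary, since its singular set has codimension at least two. Hence $d_\infty=d$, and Theorem B is proved. ∎
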